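\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mdp}{mid}

\title{Non-commutative hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The axiom systems of Hilbert, Bachmann, Skala, and Bamberg and Penttila for the hyperbolic plane all lead to commutative fields. We classify the hyperbolic incidence planes in which every line is the axis of a unique reflection, assuming no configuration theorem, three reflection theorem or continuity. They are the upper half-planes over a class of ordered Jordan division algebras, and Pascal's theorem holds exactly when the algebra is a field. An ordered skew field gives a plane in which it fails. We also obtain a non-Desarguesian projective plane with an oval that satisfies the four-point forms of Pascal's theorem and is symmetric about every point off it.
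\end{abstract}

\maketitle

\section{Introduction}

Hilbert's \emph{Grundlagen} \cite{HilbertG} divides the coordinatisation of the ordered affine plane into two steps: Desargues' theorem provides a skew field, and Pappus' theorem makes it commutative. An ordered skew field shows that the second step needs its own axiom. His treatment of the hyperbolic plane in 1903 \cite{HilbertE} has no such division, since the calculus of ends gives a commutative field at once. Bachmann \cite{Bachmann} later replaced congruence by line-reflections subject to two \emph{three reflection axioms}, and arrived at the same planes.

A different tradition began in 1938, when Menger \cite{Menger} saw that hyperbolic geometry can be based on incidence alone. His students Jenks \cite{Jenks}, Abbott \cite{Abbott} and DeBaggis \cite{DeBaggis} developed order and parallelism in this way. Skala \cite{Skala} reached a first-order axiom system by adding the theorems of Pascal, Pappus and Desargues, and Bamberg and Penttila \cite{BP} simplified it. Their strategy is to construct reflections from Pascal's theorem and then verify Bachmann's axioms. This leaves the question of how much of hyperbolic geometry follows from the existence of the reflections, and how much needs Pascal's theorem. We answer it by giving the hyperbolic counterpart of Hilbert's two steps.

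We recall the axioms, numbered as in \cite{BP}. For collinear points $A,B,C$, one says that $B$ is \textbf{between} $A$ and $C$ if, whenever a line on $A$ meets a line on $C$, no line on $B$ misses both of them. This gives segments and rays. Two non-collinear rays are \textbf{parallel} if a line meeting either of them must meet the other, or the segment joining their endpoints. We call an incidence structure a \textbf{Menger plane} if it satisfies the following.
\begin{enumerate}[({A}1)]
\item Two distinct points lie on exactly one line.
\item Every line has a point.
\item Some three points are collinear, and some three are not.
\item Among any three collinear points, one is between the other two.
\item Through a point off a line $\ell$ there are two distinct lines missing $\ell$, such that any line meeting $\ell$ meets one of them.
\item For any two non-collinear rays there is a line parallel to both.
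\end{enumerate}
In (A6), a line counts as parallel to a ray if it contains that ray or a ray parallel to it. The classes of parallel rays are the \textbf{rimpoints}, Hilbert's \emph{ends}. Pascal's theorem takes the following form.
\begin{enumerate}
\item[(A7)] If all three pairs of opposite sides of a hexagon of rimpoints meet, then the points of intersection are collinear.
\end{enumerate}
The next theorem uses two more axioms, on midpoints and perpendiculars, which we recall in Section \ref{sec:pascal}.

\begin{theorem}[Bamberg and Penttila \cite{BP}]\label{thm:BP}
The Menger planes satisfying (A7), (A10) and (A11) are the Cayley--Klein hyperbolic planes over Euclidean fields.
\end{theorem}

To state our result we need Jordan algebras \cite{Jacobson}. A \textbf{Jordan algebra} is here a commutative $\mathbb{Q}$-algebra $J$ with $1$, not necessarily associative, whose multiplication operators satisfy $L_xL_{x^2}=L_{x^2}L_x$. Put
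\[
U_x=2L_x^2-L_{x^2},\qquad U_{x,y}=U_{x+y}-U_x-U_y.
\]
It is a \textbf{division algebra} if $U_x$ is invertible for all $x\ne0$, and then $x^{-1}=U_x^{-1}x$. For example, a skew field $D$ of characteristic $0$ gives a Jordan division algebra $D^+$ with product $\frac12(xy+yx)$, in which $U_xy=xyx$.

\begin{definition}
An \textbf{end algebra} is a Jordan division algebra $J$, with a total order on its additive group, such that:
\begin{enumerate}[({E}1)]
\item $U_{a,b}c>0$ whenever $a,b,c>0$, and $1>0$;
\item every positive element is a square;
\item for all $x\neq 0$ and $y>0$ there is $t\ne0,x$ with $U_y(t-x)^{-1}=x+t^{-1}$.
\end{enumerate}
The \textbf{upper half-plane} $\HH(J)$ has as lines the $2$-subsets of $J\cup\{\infty\}$. Its points are the permutations
\[
[p,a]\colon x\mapsto p-U_a(x-p)^{-1}\qquad(p\in J,\ a>0)
\]
of $J\cup\{\infty\}$, where $[p,a]$ interchanges $p$ and $\infty$. A point is on the line $\{x,y\}$ if it interchanges $x$ and $y$.
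\end{definition}

The associative end algebras are the Euclidean fields. For these, $[p,a]$ is the half-turn about $p+ia$ in Poincar\'e's model, so $\HH(J)$ is the Cayley--Klein plane.

A \textbf{reflection} with \textbf{axis} $\ell$ is an automorphism of order two that fixes every point of $\ell$. A \textbf{perpendicularity} is a symmetric relation on lines with three properties: perpendicular lines meet in exactly one point; through any point $P$ there is a perpendicular to any line $\ell$, which is unique if $P$ is on $\ell$; and every line is the axis of a reflection preserving the relation. Together with incidence, these are Bachmann's axioms with the three reflection axioms left out.

\begin{theorem}\label{thm:main}
The following are equivalent for an incidence structure $\I$.
\begin{enumerate}[(a)]
\item $\I$ is a Menger plane in which every line is the axis of exactly one reflection.
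\item $\I$ is a Menger plane admitting a perpendicularity.
\item $\I\cong\HH(J)$ for an end algebra $J$.
\end{enumerate}
Moreover, $\I$ determines $J$ up to isomorphism.
\end{theorem}

Pascal's theorem now plays the part that Pappus' theorem plays in the \emph{Grundlagen}.

\begin{theorem}\label{thm:pascal}
For every end algebra $J$, the plane $\HH(J)$ satisfies (A10) and (A11), and the following are equivalent.
\begin{enumerate}[(a)]
\item $\HH(J)$ satisfies (A7).
\item The product of the reflections in any three lines with a common perpendicular is a reflection.
\item $J$ is associative.
\end{enumerate}
There is a skew field $D$ for which $D^+$ is a non-associative end algebra.
\end{theorem}

So (A7) is independent of the other axioms of Theorem \ref{thm:BP}, even in the presence of all reflections. There is also a consequence for projective planes. Buekenhout \cite{Buekenhout} proved that an oval satisfying Pascal's theorem is a conic in a Pappian plane, and Hofmann \cite{Hofmann} showed that the degenerate hexagons with five distinct vertices suffice. Four vertices do not suffice, even for Desargues' theorem. Below, a side $aa$ means the tangent at $a$.

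\begin{theorem}\label{thm:oval}
There is a non-Desarguesian projective plane with an oval $\Omega$ such that:
\begin{enumerate}[(i)]
\item $\Omega$ is the set of absolute points of a polarity;
\item every point off $\Omega$ is the centre of an involutory homology preserving $\Omega$;
\item Pascal's theorem holds for all inscribed hexagons $aabccd$, $aabbcd$ and $aabbcc$.
\end{enumerate}
\end{theorem}

Sections \ref{sec:order} and \ref{sec:refl} prepare the proof of Theorem \ref{thm:main}, which has two main steps. In Section \ref{sec:three} we show that the three reflection theorem for lines on a common rimpoint, on which Hilbert's addition of ends rests, holds automatically. The rimpoints then form a Moufang set with abelian root groups. De Medts and Weiss \cite{DW} and De Medts and Segev \cite{DS} related such Moufang sets to Jordan algebras, and isolated the difficulty, which is to prove that $U_x$ is quadratic in $x$. In Section \ref{sec:ends} we do this by means of the order. The three theorems are proved in Sections \ref{sec:proof}, \ref{sec:pascal} and \ref{sec:ovals}. We do not use Theorem \ref{thm:BP}.

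\subsection*{Some notation and definitions}
Maps are written on the left, so $fg$ means $g$ followed by $f$. Points are denoted by capitals and rimpoints by small letters, and in a Menger plane `point' never includes rimpoints. Limits refer to the order topology. We often use the fact that an order-preserving permutation of a linearly ordered set with square $1$ is trivial. The same holds for a cyclically ordered set if the permutation has a fixed element.

\section{Cyclic order and half-turns}\label{sec:order}

We first describe a Menger plane from its rim. Let $\Omega$ be an infinite cyclically ordered set in which both open arcs determined by any two elements are non-empty. Let $\mathcal{P}$ be a set of fixed-point-free involutions of $\Omega$ that preserve the cyclic order. We call $(\Omega,\mathcal{P})$ a \textbf{rim system} if the following hold.
\begin{enumerate}[({O}1)]
\item If $\{a,b\}$ separates $\{c,d\}$, then exactly one element of $\mathcal{P}$ interchanges $a$ with $b$ and $c$ with $d$.
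\item Any two elements of $\mathcal{P}$ agree somewhere.
\item If distinct $P,Q\in\mathcal{P}$ both interchange $a$ and $b$, then, after possibly exchanging their names, $Q(x)$ lies strictly between $P(x)$ and $b$ for every $x\neq a,b$.
\end{enumerate}
In (O3), `between' refers to the arc from $a$ to $b$ that does not contain $x$. The \textbf{plane} of a rim system has point set $\mathcal{P}$ and the $2$-subsets of $\Omega$ as lines, with $P$ on $ab=\{a,b\}$ when $P(a)=b$.

\begin{lemma}\label{lem:rim}
The Menger planes are, up to isomorphism, the planes of rim systems, and $\Omega$ is the set of rimpoints.
\end{lemma}

\begin{proof}
We use the theory of order in a Menger plane due to Jenks, Abbott and DeBaggis \cite{Jenks,Abbott,DeBaggis}, in which (A7) plays no part; see also the account of order and separation in \cite[\S\S1--3]{BP}. Each line has two rimpoints, and any two elements that are points or rimpoints are joined by a unique line. A line divides the remaining points and rimpoints into two sides, and Pasch's axiom holds for triangles whose vertices may be rimpoints. The rimpoints are cyclically ordered like the rays from a point, and $ab$ meets $cd$ exactly when $\{a,b\}$ separates $\{c,d\}$.

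Identify a point $P$ with its \textbf{half-turn}, which sends a rimpoint $x$ to the other rimpoint of $xP$. It preserves the cyclic order, and (O1) and (O2) are clear. If $a,P,Q,b$ lie on a line in this order, then $Q$, and hence $Q(x)$, is on the same side of $xP$ as $b$. This is (O3).

Conversely, take a rim system. Then (A1)--(A3) hold. By (O3) the points of a line $\ell=ab$ are linearly ordered from $a$ to $b$. For $x\ne a,b$, the map $P\mapsto P(x)$ is an order isomorphism from these points onto the arc not containing $x$.

Let $m=cd$ be another line, with $c$ off $\ell$. A point off $m$ sends $c$ and $d$ into the same arc determined by $m$; call this arc its \emph{side}. The side of a rimpoint is the arc containing it. Consider the isomorphism $P\mapsto P(c)$. If $\ell$ misses $m$, it shows that $\ell$ lies on one side of $m$. If $\ell$ meets $m$, it shows that each of the two resulting rays of $\ell$ lies on the side of its rimpoint. So $m$ meets a segment with ends off $m$ exactly when these ends, which may be rimpoints, are on opposite sides. Pasch's axiom follows.

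By Pasch's axiom, the middle one of three collinear points is between the others in Menger's sense. An outer one is not: if $B,A,C$ lie on $\ell$ in this order and $x$ is off $\ell$, then the lines $\{x,A(x)\}$ and $\{B(x),CB(x)\}$ meet, and both miss $\{x,B(x)\}$. So the two notions of betweenness agree, and (A4) holds. Pasch's axiom for the triangle $Pab$ gives (A5), and it also shows that non-collinear rays with the same rimpoint are parallel. Rays with different rimpoints are not parallel, as one sees from a line cutting off a small arc around one of the two rimpoints. So $\Omega$ is the set of rimpoints and (A6) holds.
\end{proof}

An automorphism $g$ acts faithfully on $\Omega$ and preserves or reverses the cyclic order. The image of a point $P$ is $gPg^{-1}$.

\section{Line-reflections and perpendicularity}\label{sec:refl}

Let $\I$ be a Menger plane. A reflection with axis $\ell$ fixes the rimpoints of $\ell$, so it must reverse the cyclic order. It therefore interchanges the sides of $\ell$, and fixes no point or rimpoint off $\ell$.

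\begin{lemma}\label{lem:rigid}
An automorphism that fixes every point of a line $\ell$, and a rimpoint $x$ off $\ell$, is trivial.
\end{lemma}

\begin{proof}
It commutes with the half-turns on $\ell$, and every rimpoint off $\ell$ is $P(x)$ or $QP(x)$ for some $P,Q$ on $\ell$.
\end{proof}

From here to the end of Section \ref{sec:ends}, we suppose that a reflection $\sigma_\ell$ with axis $\ell$ has been chosen for each line $\ell$, and that the group $G$ they generate satisfies
\begin{equation}\label{eq:system}
g\sigma_\ell g^{-1}=\sigma_{g(\ell)}\qquad(g\in G).
\end{equation}
This is possible under (a) of Theorem \ref{thm:main}. It is also possible under (b). Indeed, two reflections with axis $\ell$ that preserve the perpendicularity both interchange the rimpoints of a perpendicular to $\ell$, so they are equal by Lemma \ref{lem:rigid}.

Write $m\perp\ell$ if $\sigma_\ell$ interchanges the rimpoints of $m$. Equivalently, $m\ne\ell$ and $\sigma_\ell(m)=m$. By \eqref{eq:system} this says that $\sigma_\ell$ and $\sigma_m$ are distinct and commute, so $\perp$ is symmetric.

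\begin{lemma}\label{lem:perp}
If $m\perp\ell$, then $\sigma_\ell\sigma_m$ is the half-turn about $\ell\cap m$. Through every point, and through every rimpoint off $\ell$, there is exactly one line $m\perp\ell$.
\end{lemma}

\begin{proof}
The involution $g=\sigma_\ell\sigma_m$ interchanges the sides of $\ell$ and reverses the order of its points, so $O=\ell\cap m$ is its only fixed point on $\ell$. For $x$ off $\ell$, the line $\{x,g(x)\}$ meets $\ell$ in a fixed point. Hence $g=O$.

For a point or rimpoint off $\ell$, the required line is the one joining it to its image under $\sigma_\ell$. Now let $P$ be on $\ell$. Uniqueness follows from $\sigma_m=\sigma_\ell P$. For existence, take a rimpoint $y$ off $\ell$ and put $y'=\sigma_\ell P(y)$. If $y'=y$, then $yP\perp\ell$. Otherwise write $\ell=ab$ so that $a,y,y',b$ lie on an arc in this order. Let $m$ be the perpendicular to $\ell$ through $Z=ay'\cap by$. Then $\sigma_m$ fixes $Z$ and interchanges $a$ and $b$, so $\sigma_m(y)=y'$. The half-turn $\sigma_\ell\sigma_m$ thus agrees with $P$ at $y$ and at $a$, and so $P=\ell\cap m$.
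\end{proof}

In particular, half-turns belong to $G$. For distinct rimpoints $x,y,z$, exactly one of our reflections fixes $x$ and interchanges $y$ and $z$. We denote it by $\sigma(x;y,z)$; its axis joins $x$ to $\sigma_{yz}(x)$.

Fix two rimpoints $\infty$ and $0$. The set $J=\Omega\setminus\{\infty\}$ is linearly ordered, and we put $J_+=\{x:x>0\}$. Let $H$ be the group of order-preserving elements of $G$ that fix $0$ and $\infty$. We write
\[
r_a=\sigma_{a\infty},\qquad -x=r_0(x),\qquad 2x=r_x(0),\qquad s_a=\sigma(a;0,\infty)=\sigma_{a,-a}.
\]
For now, $-x$ and $2x$ are only notation. The maps $x\mapsto -x$ and $x\mapsto2x$ are bijections of $J$ commuting with $H$, and we write $\frac12x$ for the inverse of the second. Each $s_a$ is a decreasing bijection of $J_+$.

\begin{lemma}\label{lem:mono}\leavevmode
\begin{enumerate}[(i)]
\item For $x>0$, the map $a\mapsto s_a(x)$ is an increasing bijection of $J_+$.
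\item If $0<x\le y$, then some $g\in H$ has $g(x)=y$ and $g(z)\ge z$ for all $z>0$.
\item For $x\in J$, the map $a\mapsto r_a(x)$ is an increasing bijection of $J$.
\item $s_a(2x)=\frac12s_a(x)$ for $a,x\neq0$.
\item For distinct rimpoints $w,x,y,z$, exactly one half-turn or reflection $\sigma_\ell$ interchanges $w$ with $x$ and $y$ with $z$.
\item $\sigma_{pq}(z)$ is a continuous function of the triple of distinct rimpoints $(p,q,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:perp}, the points of the line $0\infty$ are the $r_0s_a$ with $a>0$. So the map in (i) is bijective by (O1). If $0<a<b$, then $s_b(a)>b>s_a(a)$, and (O3) gives $s_b(x)>s_a(x)$ for all $x>0$. This proves (i). Part (v) follows on taking $\{w,x\}=\{0,\infty\}$. For (ii), take $g=s_bs_x$, where $b\ge x$ satisfies $s_b(x)=y$.

By (ii), the bijection $x\mapsto 2x$ is increasing on $J_+$, as $2y=g(2x)\ge2x$. It commutes with $r_0$, so it is increasing on $J$. This is (iii) for $x=0$, and $0$ was arbitrary. For (iv), apply $s_a$ to the relation $\{x,\infty\}\perp\{0,2x\}$, which gives $s_a(x)=2s_a(2x)$.

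For (vi), let the variables range over disjoint intervals around $p,q,z$. The values avoid $z$, so we may cut the circle there. By (iii), the function is continuous and increasing in each of the first two variables. It is continuous and decreasing in the third. By moving one variable at a time, we find a box around $(p,q,z)$ whose two extreme corners have values in any prescribed interval around $\sigma_{pq}(z)$. By monotonicity, the whole box maps into that interval.
\end{proof}

\section{Three reflections at a rimpoint}\label{sec:three}

Let $N$ be the group of products of an even number of the $r_a$. It is normal in the stabiliser $G_\infty$. Our aim is to show that the stabiliser $N_0$ is trivial. Put $t_b=r_br_0$, so that $t_b^{-1}=t_{-b}$ and $t_b^2=r_br_{-b}=t_{2b}$. By Lemma \ref{lem:mono}(iii), if $-b\le c,e\le b$, then $t_b^{-2}\le r_cr_e\le t_b^2$ pointwise on $J$. So for each $\gamma\in N$ there is $b>0$ with
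\begin{equation}\label{eq:bounded}
t_{-b}\le\gamma\le t_b.
\end{equation}

\begin{lemma}\label{lem:sign}
A non-trivial element $\gamma$ of $N_p$ either moves all elements of $J\setminus\{p\}$ away from $p$, or moves them all towards $p$.
\end{lemma}

\begin{proof}
Take $p=0$. As $\gamma$ commutes with $r_0$, it is enough to work on $J_+$. Let $b$ be as in \eqref{eq:bounded}, and put $g_x=s_bs_x\in H$. Then $g_x\gamma^{-1}g_x^{-1}$ lies between $t_{-c}$ and $t_c$, where $c=g_x(b)$. As $x\to+\infty$ we have $c\to0$, so $g_x\gamma^{-1}g_x^{-1}$ tends pointwise to the identity. Conjugating by $s_b$, the same is true of $s_x\gamma^{-1}s_x$ on $J_+$. Hence
\[
s_{\gamma(x)}s_x=\gamma\, s_x\gamma^{-1}s_x\longrightarrow\gamma\quad\text{pointwise on }J_+.
\]
By Lemma \ref{lem:mono}(i), a product $s_ys_x$ cannot move one element of $J_+$ up and another down. Therefore neither can $\gamma$. Finally, suppose that $\gamma$ fixes some $y>0$. Then it commutes with $s_y$, so it moves $z$ and $s_y(z)$ in opposite directions unless it fixes both. This forces $\gamma=1$.
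\end{proof}

Put $\sgn\gamma=1$ in the first case and $\sgn\gamma=-1$ in the second, and give the identity the sign $0$. Signs are invariant under conjugation by $G_\infty$. A product of elements of $N_p$ of the same sign has that sign.

For $p,q\in J$, let $\mdp(p,q)$ be the unique $a$ with $r_a(p)=q$, and put $\rho_{pq}=r_{\mdp(p,q)}$. The function $\mdp$ is increasing in each variable. If $g\in Nr_0$ and $x\in J$, then $\rho_{x,g(x)}g\in N_x$.

\begin{lemma}\label{lem:odd}
For $g\in Nr_0$, the sign of $\rho_{x,g(x)}g$ does not depend on $x$; call it $\sgn g$. It is invariant under conjugation by $G_\infty$, and $\sgn g^{-1}=-\sgn g$. If $\sgn g=1$, then $x\mapsto\mdp(x,g(x))$ is decreasing.
\end{lemma}

\begin{proof}
Write $m(x)=\mdp(x,g(x))$. Suppose that the sign at $x$ is $1$. For $x'>x$ we have $r_{m(x)}g(x')>x'$, so $g(x')<r_{m(x)}(x')$, and so $m(x')<m(x)$. Likewise $m(x')>m(x)$ for $x'<x$. These inequalities are reversed if the sign is $-1$, and become equalities if it is $0$. Thus the comparison of $m(x)$ with $m(x')$ determines the signs at both $x$ and $x'$, and they agree. Invariance under conjugation is clear. Lastly, $\rho_{g(x),x}g^{-1}$ is conjugate to the inverse of $\rho_{x,g(x)}g$.
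\end{proof}

For $p,q,z\in J$, the product $\rho_{zp}\rho_{qz}\rho_{pq}$ fixes $p$ and so commutes with $r_p$. Put
\[
h(p,q,z)=r_p\,\rho_{zp}\rho_{qz}\rho_{pq}\in N_p,\qquad \varepsilon(p,q,z)=\sgn h(p,q,z).
\]
The elements $h(p,q,z)$ correspond to the precession maps of a K-loop \cite{Kiechle}. Directly from the definition,
\begin{equation}\label{eq:alt}
h(p,z,q)=h(p,q,z)^{-1},\qquad h(q,z,p)=\rho_{pq}\,h(p,q,z)\,\rho_{pq}.
\end{equation}
So $\varepsilon$ is alternating. The next lemma shows that $h$ behaves like the signed area of a triangle cut by a median.

\begin{lemma}\label{lem:median}
If $m=\mdp(q,z)$, then $h(p,q,z)=h(p,m,z)\,h(p,q,m)$, and these three elements have the same sign.
\end{lemma}

\begin{proof}
We have $r_m=\rho_{qz}$ and $\rho_{mz}=r_m\rho_{qm}r_m$, so $\rho_{mz}\rho_{qm}=\rho_{qz}r_q$. Hence
\[
h(p,m,z)h(p,q,m)=\rho_{zp}\rho_{mz}\rho_{qm}\rho_{pq}=\rho_{zp}\rho_{qz}r_q\rho_{pq}=h(p,q,z).
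\]
The element $g=\rho_{mz}r_m\rho_{pm}$ maps $p$ to $z$, and $\rho_{pz}g=h(p,m,z)$. So $\sgn g=\varepsilon(p,m,z)$. In the same way, $g'=\rho_{mq}r_m\rho_{pm}$ has sign $\varepsilon(p,m,q)$. But $g^{-1}=\rho_{pm}\rho_{mq}r_m$ is conjugate to $g'$. Therefore $\varepsilon(p,m,z)=-\varepsilon(p,m,q)=\varepsilon(p,q,m)$, and the product has this sign too.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\gamma\in N_0$ and $x>0$, then $h(0,x,\gamma(x))=1$.
\end{lemma}

\begin{proof}
For $a>0$, let $T_a=s_{a'}s_a\in H$, where $a'>0$ is determined by $s_{a'}(a)=2a$. Then $T_a(a)=2a$, and $gT_ag^{-1}=T_{g(a)}$ for $g\in H$. We claim that $T_a$ centralises $N_0$.

Let $\delta\in N_0$ and $c=\delta(a)$, and let $s$ be the reflection $s_m$ that interchanges $a$ and $c$. By Lemma \ref{lem:mono}(iv), both $ss_{a'}s$ and $s_cs_{c'}s_c$ map $c$ to $\frac12c$. They are therefore equal, by Lemma \ref{lem:mono}(i), and so $sT_as=T_c^{-1}$. Hence the element
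\[
\kappa=T_c^{-1}T_a=\delta\,T_a^{-1}\delta^{-1}T_a\in N_0
\]
satisfies $s\kappa s=T_aT_c^{-1}=T_a\kappa T_a^{-1}$. If $\kappa$ moves all of $J_+$ in one direction, then so does $T_a\kappa T_a^{-1}$, while $s\kappa s$ moves it in the other. So $\kappa=1$ by Lemma \ref{lem:sign}, which proves the claim.

Put $y=\gamma(x)$. By the claim, $T_x(y)=\gamma(2x)=2y$, and
\begin{equation}\label{eq:scale}
h(0,2x,2y)=T_x\,h(0,x,y)\,T_x^{-1}=h(0,x,y).
\end{equation}
On the other hand, Lemma \ref{lem:median} gives $h(x,2y,0)=h(x,y,0)h(x,2y,y)$. Conjugating by $\rho_{0x}$, we get $h(0,x,2y)=h(0,x,y)\kappa_1$, where $\kappa_1\in N_0$ has sign $\varepsilon(0,x,y)$. Doubling $x$ in the same way, with the help of \eqref{eq:alt}, gives $h(0,2x,2y)=\kappa_2\,h(0,x,y)\,\kappa_1$, where $\kappa_2\in N_0$ also has this sign. On evaluating at an element of $J_+$, we see that this contradicts \eqref{eq:scale} unless the sign is $0$.
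\end{proof}

\begin{theorem}\label{thm:three}
The group $N$ is abelian and acts regularly on $J$. The product of the reflections in three lines on a common rimpoint is the reflection in a line on that rimpoint.
\end{theorem}

\begin{proof}
Suppose that $N_0\neq1$. Choose $\gamma\in N_0$ of sign $1$, and $b$ as in \eqref{eq:bounded}. For $x>0$ put $\mu(x)=\mdp(-x,\gamma(x))$. Since $x<\gamma(x)\le r_b(-x)$, we have $0<\mu(x)\le b$. By Lemma \ref{lem:odd} applied to $\gamma r_0$, the function $\mu$ is increasing. Put $c=\mu(\mu(b))>0$.

Let $x\ge b$, and write $y=\gamma(x)$ and $a=\mu(x)$. Then $\mu(a)\ge c$, that is,
\begin{equation}\label{eq:lower}
r_c(-a)\le\gamma(a).
\end{equation}
By Lemma \ref{lem:flat}, $\varepsilon(y,0,x)=0$. As $0=\mdp(-x,x)$, Lemma \ref{lem:median} gives $\varepsilon(y,-x,0)=0$. As $a=\mdp(-x,y)$, it then gives $\varepsilon(a,0,w)=0$ for both $w=y$ and $w=-x$. So for these $w$,
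\[
\sigma(\infty;w,a)\,\sigma(\infty;0,w)\,\sigma(\infty;a,0)=\sigma_{a\infty}.
\]
Conjugate by the element of $G$ that interchanges $\infty$ with $w$ and $0$ with $a$, given by Lemma \ref{lem:mono}(v). We obtain
\[
s_w\,\sigma(w;a,\infty)=F(w,a),\qquad\text{where }F(w,a):=\sigma_{w0}\,\sigma(w;0,a).
\]
Now $\{-x,y\}\perp\{a,\infty\}$, so $\sigma(y;a,\infty)=\sigma(-x;a,\infty)$. Therefore
\[
F(y,a)F(-x,a)^{-1}=s_ys_x=\gamma\,s_x\gamma^{-1}s_x.
\]
Since $s_x\gamma^{-1}s_x$ moves $J_+$ up, \eqref{eq:lower} yields $r_c(-a)\le F(y,a)F(-x,a)^{-1}(a)$.

By Lemma \ref{lem:mono}(ii), some $g\in H$ maps $a$ to $b$ and moves no element of $J_+$ down. Applying $g$, and writing $x'=g(x)\ge x$ and $y'=g(y)\ge x$, we find that
\[
r_c(-b)\le r_{g(c)}(-b)\le F(y',b)F(-x',b)^{-1}(b).
\]
Let $x\to+\infty$. Both $y'$ and $-x'$ tend to the rimpoint $\infty$. By Lemma \ref{lem:mono}(vi), the right-hand side tends to $F(\infty,b)F(\infty,b)^{-1}(b)=b$; in the limit, each of the four reflections is evaluated off its axis. So $r_c(-b)\le b=r_0(-b)$, which contradicts $c>0$.

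Thus $N_0=1$. The $t_a$ already carry $0$ to every element of $J$, so $N=\{t_a:a\in J\}$ and $Nr_0=\{r_a:a\in J\}$. Finally, $N$ is abelian because $r_0$ inverts each of its elements.
\end{proof}

\section{The calculus of ends}\label{sec:ends}

Let $\tau_x$ be the element of $N$ taking $0$ to $x$, and put $x+y=\tau_x(y)$. Then $J$ is an ordered abelian group and $r_a(x)=a+a-x$, so $-x$ and $2x$ have their usual meanings. The group $H$ normalises $N$, so its elements are additive. Choose an element $1>0$ and define
\[
j=s_1,\qquad x^{-1}=j(x),\qquad U_a=s_aj\in H\quad(a\neq0),\qquad U_0=0.
\]
We will show that these are the inverse and the $U$-operators of a Jordan algebra.

\subsection{Hua's identity}
Clearly $U_1=\id$, $U_{-a}=U_a$, $U_{a^{-1}}=U_a^{-1}=jU_aj$ and $U_aa^{-1}=a$. By \eqref{eq:system}, for $g\in H$,
\begin{equation}\label{eq:fund}
U_{g(b)}=gU_b(jg^{-1}j),\qquad\text{and in particular}\qquad U_{U_ab}=U_aU_bU_a.
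\end{equation}
The identities in the next lemma are familiar for Moufang sets \cite{DW,DS}.

\begin{lemma}
If $a$, $b$ and $a+b$ are non-zero, then
\begin{align}
(a^{-1}+b^{-1})^{-1}&=a-U_a(a+b)^{-1},\label{eq:hua}\\
(a+b)^{-1}&=a^{-1}-U_a^{-1}b+U_a^{-1}U_b(a+b)^{-1}.\label{eq:taylor}
\end{align}
For all $a$, we have $U_{2a}=4U_a$ and $U_{a+1}1=U_a1+2a+1$, and $U_a$ commutes with $U_{a\pm1}$.
\end{lemma}

\begin{proof}
The reflection $\sigma(0;a,\infty)$ is the conjugate of $x\mapsto a^{-1}-x$ by $j$, and also the conjugate of $s_a$ by $x\mapsto a-x$. Evaluating at $-b$ gives \eqref{eq:hua}. Its left-hand side is symmetric, so
\[
U_a(a+b)^{-1}=a-b+U_b(a+b)^{-1}.
\]
This gives \eqref{eq:taylor} and, for the pair $(a+1,-a)$, the formula for $U_{a+1}1$. Doubling $a$ and $b$ in \eqref{eq:hua} and using Lemma \ref{lem:mono}(iv) shows that $U_{2a}$ and $4U_a$ agree except possibly at $a^{-1}$. Being additive, they are equal.

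As an identity in $G$, \eqref{eq:hua} reads $j\tau_{a^{-1}}j=\tau_a(-U_a)j\tau_a$. Multiply the identities for $a$ and $b$, and then use the one for $(a+b)^{-1}$. This gives
\[
j\tau_{a^{-1}+b^{-1}}j=\tau_a(-U_a)\,j\tau_{a+b}j\,(-U_b^{-1})\tau_b\in N\,(-U_aU_{a+b}^{-1}U_b)\,j\,N.
\]
The two factors from $N$ in such an expression are determined by the image and the preimage of $\infty$, so the middle factor is determined too. Hence $U_aU_{a+b}^{-1}U_b$ is symmetric in $a$ and $b$. Now take $b=\pm1$.
\end{proof}

\subsection{The parallelogram law}
We first prove the parallelogram law for $U$ in the limit.

\begin{lemma}\label{lem:asym}
For fixed $b,c\in J$, we have $(U_{a+b}+U_{a-b}-2U_a)c\to2U_bc$ as $a\to+\infty$.
\end{lemma}

\begin{proof}
Since $H$ is transitive on $J_+$, we may assume by \eqref{eq:fund} that $b=1$. We may also assume that $c\neq0$. Put $\Delta=U_{a+1}+U_{a-1}-2U_a-2\,\id$. This additive map commutes with $U_a$ and annihilates $1$. If $J$ is Archimedean, then it embeds in $\mathbb{R}$, and each element of $H$ is multiplication by a real number. So is $\Delta$, and hence $\Delta=0$.

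Otherwise, all large enough $a$ exceed $|c|$ and every integer multiple of $1$. Fix such an $a$. It suffices to show that $|\Delta c|<a^{-1}$. Define $a^k$ for $k\in\mathbb{Z}$ by $a^0=1$, $a^1=a$ and $a^{k+2}=U_aa^k$. Then $U_{a^k}=U_a^k$ by \eqref{eq:fund}. Also $2^na^k<a^{k+1}$ for all $n$, since this holds for $k=0$ and $k=-1$. Let $O(k)$ be the subgroup of those $y$ with $|y|\le2^na^k$ for some $n$. By Lemma \ref{lem:mono}(i) and the rule $U_{2y}=4U_y$,
\[
y\in O(k),\ z\in O(l)\ \Longrightarrow\ U_yz\in O(2k+l).
\]
Put $e=U_a^{-4}c\in O(-7)$ and $\varphi=j\tau_ej\in G$, so that $\varphi(x)=(x^{-1}+e)^{-1}$. Let $p\in\{a-1,a,a+1\}$. Then $p^{-1}+e>\frac14a^{-1}$, so $\varphi(p)\in O(1)$. By \eqref{eq:taylor},
\[
\varphi(p)=p-U_pe+U_pU_e\varphi(p)\equiv p-U_pe\pmod{O(-11)}.
\]
Hence $\varphi(a\pm1)-\varphi(a)=\pm1+\eta_\pm$, where $\eta_\pm\in O(-5)$ and $\eta_\pm\equiv(U_a-U_{a\pm1})e$ modulo $O(-11)$. By \eqref{eq:taylor} again,
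\[
(\pm1+\eta_\pm)^{-1}\equiv\pm1-\eta_\pm\pmod{O(-10)}.
\]
Now $\{a-1,a+1\}\perp\{a,\infty\}$. Apply to this the element $x\mapsto(\varphi(x)-\varphi(a))^{-1}$ of $G$. It sends $a$ to $\infty$, so it sends $\infty$ to the mean of the images of $a\pm1$. Thus
\[
(1+\eta_+)^{-1}+(-1+\eta_-)^{-1}=2(e^{-1}-\varphi(a))^{-1}=2e+2U_ea,
\]
where the last step is \eqref{eq:hua} for the pair $(e,-a^{-1}-e)$. Since $U_ea\in O(-13)$, we conclude that $\Delta e\in O(-10)$. Therefore $\Delta c=U_a^4\Delta e\in O(-2)$, and so $|\Delta c|<a^{-1}$.
\end{proof}

The passage from an asymptotic law to an exact one, at the start of the next proof, is a known device for functional equations; compare \cite{Jung}.

\begin{theorem}\label{thm:coord}
$J$ is an end algebra with $U$-operators $U_a$, and $\I\cong\HH(J)$.
\end{theorem}

\begin{proof}
Fix $c$, and write $\delta_b(a)=(U_{a+b}+U_{a-b}-2U_a)c$. Expanding both sides shows that
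\[
\delta_{x+y}(a)+\delta_{x-y}(a)=\delta_y(a+x)+\delta_y(a-x)+2\delta_x(a).
\]
Letting $a\to+\infty$ gives $U_{x+y}+U_{x-y}=2U_x+2U_y$. So $U_{x,y}=U_{x+y}-U_x-U_y$ is biadditive, and $U_{x,x}=2U_x$. As $U_{n\cdot1}=n^2\id$ is invertible for $n\geq1$, the group $J$ is a vector space over $\mathbb{Q}$.

Put $V_x=U_{x,1}$, so that $V_x1=2x$. In the second identity of \eqref{eq:fund}, substitute $a=1+\lambda x$ and $b=1+\nu y$ with $\lambda,\nu\in\mathbb{Q}$. The coefficients of $\lambda\nu$ give
\begin{equation}\label{eq:lin}
V_{V_xy}+2U_{x,y}=V_xV_y+V_yV_x.
\end{equation}
So $V_{V_xy}$ is symmetric in $x$ and $y$, and evaluating at $1$ gives $V_xy=V_yx$. Thus $xy:=\frac12V_xy$ is a commutative product with identity $1$. For $y=x$, \eqref{eq:lin} says that $U_x=2L_x^2-L_{x^2}$. Since $U_x$ commutes with $U_{x+1}=U_x+2L_x+\id$, it follows that $L_x$ commutes with $L_{x^2}$. Hence $J$ is a Jordan division algebra, and its inverse is $j$.

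For $a,b>0$ we have $2U_{a,b}=U_{a+b}-U_{|a-b|}$, so (E1) follows from Lemma \ref{lem:mono}(i). So does (E2), because $a^2=s_a(1)$. Every point lies on a line $p\infty$, and by Lemma \ref{lem:perp} the points of this line are the maps $\tau_pr_0s_a\tau_{-p}=[p,a]$. Hence $\I\cong\HH(J)$. Finally, (E3) says that $[0,1]$ and $[x,y]$ agree at some rimpoint, which is (O2).
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

Now let $J$ be any end algebra, and give $\Omega=J\cup\{\infty\}$ its natural cyclic order. Let $\tau_a$ be translation by $a$, and let $j$ be inversion, interchanging $0$ and $\infty$. Hua's identity \eqref{eq:hua} and the rule $jU_aj=U_a^{-1}$ hold in every Jordan division algebra \cite{Jacobson,DW}.

By (E1), each $U_a$ with $a\neq0$ preserves the order, so inverses of positive elements are positive. If $0<x<y$, then \eqref{eq:hua} with $a=x^{-1}$ and $b=(y-x)^{-1}$ gives $y^{-1}<x^{-1}$. So $j$ reverses the cyclic order. Also,
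\begin{equation}\label{eq:incr}
U_bc-U_ac=\tfrac12U_{b+a,b-a}c>0\qquad(0<a<b,\ c>0).
\end{equation}
In particular, positive square roots are unique.

Let $L$ be the group generated by the maps $\pm U_a$ with $a\ne0$, let $A$ be generated by $L$ and the translations, and let $G=\langle A,j\rangle$. As $j$ normalises $L$ and $j\tau_{a^{-1}}j=\tau_a(-U_a)j\tau_a$, we have $G=A\cup AjA$. So $G$ is $2$-transitive, and the stabiliser of $\{0,\infty\}$ is $\langle L,j\rangle$, which centralises $-\id$. We may therefore define
\[
\sigma_{g(0),g(\infty)}=g(-\id)g^{-1}\qquad(g\in G).
\]
By \eqref{eq:hua} with $a=1$, the map $x\mapsto(1+x)^{-1}$ conjugates $j$ to $x\mapsto1-x$. Hence $j$ is conjugate to $-\id$, and so $j=\sigma_{1,-1}$. Conjugating by $U_{\sqrt a}$ gives $U_aj=\sigma_{a,-a}$ for $a>0$. Thus the points $[0,a]$ are the products $\sigma_{0\infty}\sigma_m$, where $m$ runs over the pairs interchanged by $\sigma_{0\infty}$.

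\begin{lemma}\label{lem:plane}
$\HH(J)$ is a Menger plane, $G$ is a group of automorphisms of it, and $\sigma_\ell$ is a reflection with axis $\ell$.
\end{lemma}

\begin{proof}
We claim that the points are exactly the involutions in $G$ that preserve the cyclic order. Each $[p,a]$ is such an involution. Conversely, let $g$ be one. It has no fixed element, so after conjugating by a translation we may assume that it interchanges $0$ and $\infty$. Then $g(1)=-a^2$ for some $a>0$. By the description above, $g$ normalises the set of all $[0,b]$. The member $g[0,a]g$ of this set maps $1$ to $-a^2$, so it equals $[0,a]$. Thus $g[0,a]$ has square $1$, preserves the order and fixes $\infty$. So $g=[0,a]$, as claimed.

Hence $G$ consists of automorphisms. To check (O1), we may take the pairs to be $\{0,\infty\}$ and $\{1,-c\}$ with $c>0$, and then the only point is $[0,\sqrt c\,]$. It is enough to check (O3) for $\{0,\infty\}$, where it is \eqref{eq:incr}. The group $A$ is transitive on points, so for (O2) we need only compare $[0,1]$ with $[x,y]$. These agree at $\infty$ if $x=0$, and otherwise (E3) applies. By Lemma \ref{lem:rim}, $\HH(J)$ is a Menger plane. Finally, $-\id$ commutes with every $[0,a]$, so it is a reflection with axis $0\infty$.
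\end{proof}

\begin{lemma}\label{lem:unique}
$\sigma_\ell$ is the only reflection of $\HH(J)$ with axis $\ell$.
\end{lemma}

\begin{proof}
Let $g$ be the product of two reflections with axis $0\infty$, and put $c=g(1)>0$. Then $g$ commutes with $[0,1]=-j$ and with $[0,2][0,1]=4\,\id$. So $g(4)=4c$, $g(16)=16c$ and $g(-4)=-4c^{-1}$. The lines $\{1,\infty\}$, $\{0,16\}$ and $\{4,-4\}$ all pass through $[1,\sqrt{15}]$. The automorphisms $g$ and $U_{\sqrt c}$ agree at $1,\infty,0,16,4$, and hence also at $-4$. So $c^{-1}=c$, which gives $c=1$. By Lemma \ref{lem:rigid}, $g=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Each of (a) and (b) gives reflections satisfying \eqref{eq:system}, and so implies (c) by Theorem \ref{thm:coord}. Lemmas \ref{lem:plane} and \ref{lem:unique} show that (c) implies (a), and Lemma \ref{lem:perp} shows that (a) implies (b). The construction of Section \ref{sec:ends}, applied to $\HH(J)$ and the triple $(\infty,0,1)$, returns $J$. Since the reflections are unique and $G$ is transitive on ordered triples of distinct rimpoints, the plane determines $J$.\qed

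\section{Pascal's theorem and commutativity}\label{sec:pascal}

In this section we prove Theorem \ref{thm:pascal}. The two additional axioms of \cite{BP} are as follows.
\begin{enumerate}
\item[(A10)] For distinct points $P,Q$, there are lines through $P$ and $Q$, respectively, two of whose common parallels cross on the line $PQ$.
\item[(A11)] Given a rimpoint $x$ off a line $\ell$, exactly one point $R$ of $\ell$ has this property: for every other point $S$ of $\ell$, two common parallels of $\ell$ and $\{RS(x),SR(x)\}$ cross on the line $xR$.
\end{enumerate}

\begin{lemma}
$\HH(J)$ satisfies (A10) and (A11).
\end{lemma}

\begin{proof}
For (A10), take the perpendiculars to $\ell=PQ$ at $P$ and $Q$. Their two crossing common parallels are interchanged by $\sigma_\ell$, so they cross on $\ell$.

For (A11), take $\ell=0\infty$, $x=1$ and $R=[0,1]$. If $S=[0,a]$, then $\{RS(1),SR(1)\}=\{a^{-2},a^2\}$. The two crossing common parallels are interchanged by $j$, so their common point lies on its axis $xR$. This point cannot also lie on $xS$. So, exchanging the roles of $R$ and $S$, we see that $S$ does not have the property.
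\end{proof}

\begin{lemma}
Conditions (a), (b) and (c) of Theorem \ref{thm:pascal} are equivalent.
\end{lemma}

\begin{proof}
It is classical that (c) implies (a) and (b). Assume (a), and let $P,Q,R$ be distinct points of $\ell=0\infty$. We show that $(RQP)^2=1$ by Buekenhout's argument, as in \cite[\S3]{BP}. For $x_1$ off $\ell$, let $x_2,\dots,x_6$ be its successive images under $P,Q,R,P,Q$. The rimpoints $x_1$ and $x_4$ are on opposite sides of $\ell$, and $QP$ moves them to $x_3$ and $x_6$, towards the same rimpoint of $\ell$. So $x_3x_4$ meets $x_6x_1$. By (A7) they meet on $\ell$, hence at $R$, and so $R(x_6)=x_1$. The identity $(RQP)^2=1$ is trivial when two of the points coincide.

Since $[0,a]=-s_a$, either of (a) and (b) now gives $s_as_1s_b=s_bs_1s_a$, that is, $U_aU_b=U_bU_a$. As $2L_x=U_{x+1}-U_x-\id$, all the $L_x$ commute. Then $x(zy)=x(yz)=y(xz)=(xz)y$, which is (c).
\end{proof}

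\subsection{A plane over a skew field}
It remains to find the example. We use formal pseudo-differential operators, which go back to Schur \cite{Schur}, with fractional exponents. Let $k$ be a real closure of $\mathbb{R}(X)$; the derivation $\partial_X$ extends uniquely to $k$. Let $D_n$ be the set of series $\sum f_q\xi^q$, with $f_q\in k$ and with exponents $q\in\frac1n\mathbb{Z}$ bounded above. It is an associative ring under the usual composition of symbols,
\[
ab=\sum_{m\ge0}\frac1{m!}(\partial_\xi^ma)\cdot(\partial_X^mb),
\]
where the dot is the commutative product of series. Let $\deg$ denote the largest exponent. The leading term of $ab$ is the commutative product of the leading terms, and $D_n$ is complete for the discrete valuation $-\deg$. So $D_n$ is a skew field, and it is ordered by the sign of the leading coefficient. Let $D=\bigcup_nD_n$. We need a form of Hensel's lemma.

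\begin{lemma}\label{lem:hensel}
Let $F(t)=t\alpha t+t\beta+\beta't+\delta$ have coefficients in $D$, not all zero. Let $d$ be their largest degree, and let a bar denote the coefficient of $\xi^d$. If $f(T)=\bar\alpha T^2+(\bar\beta+\bar\beta')T+\bar\delta$ has a simple root $t_0\in k$, then $F$ has a root in $D$.
\end{lemma}

\begin{proof}
Choose $D_n$ containing the coefficients. Put $B=\{t\in D_n:\deg(t-t_0)<0\}$ and $\lambda=f'(t_0)\xi^d$. For distinct $t,t'\in B$, comparison of leading terms gives
\[
\deg F(t)<d,\qquad\deg\bigl(F(t)-F(t')-\lambda(t-t')\bigr)<d+\deg(t-t').
\]
So $t\mapsto t-\lambda^{-1}F(t)$ is a contraction of the complete space $B$. Its fixed point is a root.
\end{proof}

\begin{theorem}
$D^+$ is a non-associative end algebra.
\end{theorem}

\begin{proof}
Here $U_{a,b}c=acb+bca$, so (E1) holds. Let $c>0$, and choose $u$ such that $u^4$ and $c$ have the same leading term. By Lemma \ref{lem:hensel} with $t_0=1$, there is $t$ with $tu^2t=u^{-1}cu^{-1}$. Then $(utu)^2=c$, which proves (E2).

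For (E3), let $x\neq0$ and $y>0$, and put $F(t)=(t-x)y^{-1}(xt+1)-yt$. This has the form in Lemma \ref{lem:hensel}, with
\[
\alpha=y^{-1}x,\qquad\beta=y^{-1}-1,\qquad\beta'=1-y-xy^{-1}x,\qquad\delta=-xy^{-1}.
\]
If $\deg\alpha=d$, then $\bar\delta=-\bar\alpha\ne0$, so $f$ has positive discriminant and a simple root in $k$.

If $\deg\alpha<d$, then $f(T)=(\bar\beta+\bar\beta')T$, and we must show that $f\neq0$. Suppose that $f=0$. Then $\deg\beta=\deg\beta'=d>\deg\alpha$. Since $y>0$, this gives $\deg x<\deg(1-y)\le\deg(1+y)$. So $xy^{-1}x$ has smaller degree than $y^{-1}-y=\beta(1+y)$. Hence
\[
\deg(\beta+\beta')=\deg(y^{-1}-y)=d+\deg(1+y)\ge d,
\]
contrary to $\bar\beta+\bar\beta'=0$.

In both cases $F$ has a root $t$. As $\delta\neq0$, we have $t\neq0$, and then $t\neq x$. Multiplying $F(t)=0$ on the left by $y(t-x)^{-1}$ and on the right by $t^{-1}$ gives $y(t-x)^{-1}y=x+t^{-1}$, which is (E3).

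If $D^+$ were associative, then $U_a=L_{a^2}$, that is, $2aba=a^2b+ba^2$ for all $a,b\in D$. But for $a=\xi$ and $b=X^2$ we have $a^2b-2aba+ba^2=2$.
\end{proof}

This completes the proof of Theorem \ref{thm:pascal}.

\section{Ovals in projective planes}\label{sec:ovals}

Let $J$ be an end algebra, and let $S$ be the set of reflections and half-turns of $\HH(J)$. Following the ideas of Bachmann and Buekenhout, we take these involutions, with the rimpoints, as the points of a larger plane. Define a symmetric relation $\sim$ on $\Omega\cup S$ as follows. For $x,y\in\Omega$ and $s,s'\in S$, put $x\sim y$ if $x=y$; put $x\sim s$ if $s(x)=x$; and put $s\sim s'$ if $s$ and $s'$ are distinct and commute. Let $\Pi(J)$ have point set $\Omega\cup S$, and as lines the sets $u^\perp=\{v:v\sim u\}$. Since a half-turn fixes only its own centre, these are
\begin{align*}
x^\perp&=\{x\}\cup\{\sigma_{xy}:y\neq x\},\\
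\sigma_{xy}^\perp&=\{x,y\}\cup\{s\in S:s(x)=y\},\\
P^\perp&=\{\sigma_\ell:P\text{ is on }\ell\}.
\end{align*}

\begin{lemma}\label{lem:proj}
$\Pi(J)$ is a projective plane, and $\Omega$ is an oval satisfying (i), (ii) and (iii) of Theorem \ref{thm:oval}.
\end{lemma}

\begin{proof}
We check that $u^\perp\cap v^\perp$ is a single element whenever $u\ne v$. For rimpoints $x,y$ it is $\sigma_{xy}$. For a rimpoint $x$ and $s\in S$, it is $x$ if $s(x)=x$, and $\sigma_{x,s(x)}$ otherwise. For two half-turns it is the reflection in the line joining them. For $P$ and $\sigma_\ell$ it is the reflection in the perpendicular to $\ell$ through $P$. For $\sigma_\ell$ and $\sigma_m$ it is the common rimpoint of $\ell$ and $m$ if there is one, and otherwise it is the involution of Lemma \ref{lem:mono}(v).

No line contains three elements of $\Omega$, so there is a quadrangle. Hence $\Pi(J)$ is a projective plane, and $u\mapsto u^\perp$ is a polarity whose set of absolute points is $\Omega$. The only tangent at $x\in\Omega$ is $x^\perp$, so $\Omega$ is an oval. Each $s\in S$ acts on $\Omega$, and on $S$ by conjugation, preserving $\sim$. It fixes $s^\perp$ pointwise and fixes the point $s\notin s^\perp$, so it is a homology with centre $s$.

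For distinct $a,b,c,d\in\Omega$, write $[ab|cd]$ for the element of $S$ interchanging $a$ with $b$ and $c$ with $d$. It is the intersection of the secants $ab$ and $cd$. The diagonal points of $aabccd$ are $\sigma_{ac}$, $[ab|cd]$ and $[bc|da]$. Each commutes with $[ac|bd]$ and differs from it, so they are collinear. The diagonal points of $aabbcd$ are $s=\sigma(a;b,c)$, $v=[ab|cd]$ and $\sigma(b;a,d)=vsv$. These are collinear because $v$ is a homology with centre $v$. The same argument applies to $aabbcc$, with $v=\sigma(c;a,b)$.
\end{proof}

\begin{lemma}\label{lem:des}
If $\Pi(J)$ is Desarguesian, then $J$ is associative.
\end{lemma}

\begin{proof}
Coordinatise by a skew field $K$. Its characteristic is not $2$, as there are involutory homologies. Take $\infty^\perp$ as the line at infinity, the other lines through $\infty$ as verticals, $0$ as the origin and $0^\perp$ as the line $Y=0$. Write non-vertical lines as $Y=Xm+n$. Each vertical $X=c$ contains one affine point of $\Omega$; let $m(c)$ be the slope of the tangent there. Then $m(0)=0\neq m(1)$. The element of $S$ with axis $X=c$ has its centre at infinity on this tangent, so it is
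\[
(X,Y)\mapsto\bigl(2c-X,\ Y-2(X-c)m(c)\bigr).
\]
Composing with the element for $c=0$, we see that $N$ consists of the maps
\[
(X,Y)\mapsto\bigl(X+2c,\ Y+2(X+c)m(c)\bigr).
\]
These commute, so $e\,m(c)=c\,m(e)$ for all $c,e\in K$. Hence $m(c)=c\,m(1)$, and then $ec=ce$. So $K$ is a field, and the orbit $\{(2c,2c^2m(1)):c\in K\}$ of the origin is a parabola. Thus $\Omega$ is a conic, (A7) holds in $\HH(J)$, and $J$ is associative by Theorem \ref{thm:pascal}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:oval}}
Apply Lemmas \ref{lem:proj} and \ref{lem:des} to $J=D^+$.\qed

\section{Concluding remarks}

\begin{enumerate}[1., leftmargin=*]
\item
Every end algebra comes from a skew field. By Zel'manov's theorem \cite{Zelmanov}, a Jordan division algebra is either $K^+$ for a skew field $K$, or the algebra of symmetric elements of a skew field with involution, or the algebra of a quadratic form, or an Albert algebra. In the third case, unless it is a field, it has non-zero elements with product $0$, which (E1) forbids.

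Suppose that an end algebra is an Albert algebra, with trace $T$. Choose $y>0$ with $T(y)=0$, and write $y=u^2$. Let $E$ be the cubic field generated by $u$ over the centre. By Springer's construction \cite[\S38]{KMRT}, the orthogonal complement of $E$ for the trace form is an $E$-vector space under $e\cdot w=T(e)w-2ew$. Take $w>0$ in this space, and put $v=T(u)-2u$. Then $-2yw=y\cdot w=u\cdot(u\cdot w)=v(vw)$. By (E1), the left-hand side is negative and the right-hand side is not. So only the first two cases occur.

\item
In an Archimedean end algebra the operators $L_x$ are multiplications by real numbers, so they commute. Thus, as with Pappus' theorem in the \emph{Grundlagen}, the axiom of Archimedes forces Pascal's theorem in the planes of Theorem \ref{thm:main}.

\item
The pair $(\Omega,S)$ of Section \ref{sec:ovals} is an abstract oval. It is \emph{regular}, meaning that $S$ is closed under conjugation by its elements. Bamberg, Harris and Penttila \cite{BHP} proved that a regular abstract oval whose secant lines are Pascalian is a conic. By Theorem \ref{thm:three}, all tangent lines of $(\Omega,S)$ are Pascalian. So the example $J=D^+$ shows that `secant' cannot be replaced by `tangent' in their theorem.

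\item
In $\HH(J)$ every half-turn is an automorphism. We do not know whether this property alone characterises the planes $\HH(J)$ among Menger planes. Nor do we know whether (E3) follows from (E1) and (E2), as it does for fields.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abbott} J. C. Abbott, The projective theory of non-Euclidean geometry. I, \emph{Rep. Math. Colloq.} (2) 3 (1941), 13--27.

\bibitem{Bachmann} F. Bachmann, \emph{Aufbau der Geometrie aus dem Spiegelungsbegriff}, 2nd ed., Springer, 1973.

\bibitem{BHP} J. Bamberg, T. Harris and T. Penttila, On abstract ovals with Pascalian secant lines, \emph{J. Group Theory} 21 (2018).

\bibitem{BP} J. Bamberg and T. Penttila, Simpler foundations for the hyperbolic plane, \emph{Forum Math.} 35 (2023), no. 5; arXiv:2209.05933.

\bibitem{Buekenhout} F. Buekenhout, Plans projectifs \`a ovo\"ides pascaliens, \emph{Arch. Math.} 17 (1966), 89--93.

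\bibitem{DeBaggis} H. F. DeBaggis, Hyperbolic geometry. I, II, \emph{Rep. Math. Colloq.} (2) 7 (1946) and 8 (1948).

\bibitem{DS} T. De Medts and Y. Segev, Identities in Moufang sets, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5831--5852.

\bibitem{DW} T. De Medts and R. M. Weiss, Moufang sets and Jordan division algebras, \emph{Math. Ann.} 335 (2006), 415--433.

\bibitem{HilbertG} D. Hilbert, \emph{Grundlagen der Geometrie}, Teubner, 1899.

\bibitem{HilbertE} D. Hilbert, Neue Begr\"undung der Bolyai-Lobatschefskyschen Geometrie, \emph{Math. Ann.} 57 (1903), 137--150.

\bibitem{Hofmann} C. E. Hofmann, Specializations of Pascal's theorem on an oval, \emph{J. Geom.} 1 (1971), 143--153.

\bibitem{Jacobson} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., 1968.

\bibitem{Jenks} F. P. Jenks, A set of postulates for Bolyai-Lobatchevsky geometry, \emph{Proc. Nat. Acad. Sci. U.S.A.} 26 (1940), 277--279.

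\bibitem{Jung} S.-M. Jung, On the Hyers--Ulam stability of the functional equations that have the quadratic property, \emph{J. Math. Anal. Appl.} 222 (1998), 126--137.

\bibitem{Kiechle} H. Kiechle, \emph{Theory of K-Loops}, Lecture Notes in Math. 1778, Springer, 2002.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem{Menger} K. Menger, Non-Euclidean geometry of joining and intersecting, \emph{Bull. Amer. Math. Soc.} 44 (1938), 821--824.

\bibitem{Schur} I. Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, \emph{Sitzungsber. Berliner Math. Ges.} 4 (1905), 2--8.

\bibitem{Skala} H. L. Skala, Projective-type axioms for the hyperbolic plane, \emph{Geom. Dedicata} 44 (1992), 255--272.

\bibitem{Zelmanov} E. I. Zel'manov, Jordan division algebras, \emph{Algebra and Logic} 18 (1979), 175--190.

\end{thebibliography}

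\end{document}
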